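# Sharp rate of convergence for universality limits without the Szegő condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be any probability measure with infinite support on the unit circle. We bound the distance between its rescaled Christoffel–Darboux kernel and the sine kernel by a constant times the mean oscillation of the Poisson integral of $\mu$ on the microscopic scale. No global condition on $\mu$ is imposed, and the same estimate holds on the real line. In the Szegő class the result implies and strengthens Bessonov's entropy bound. For a weight that is Hölder of order $s<1$ at one point it gives the rate $n^{-s}$, which we prove to be optimal.

## 1. Introduction

Let $\mu$ be a probability measure with infinite support on the unit circle $\mathbb T$, and let $\phi_0,\phi_1,\dots$ be its orthonormal polynomials. Put
$$k_{\mu,n}(z_1,z_2)=\sum_{k=0}^{n-1}\phi_k(z_1)\overline{\phi_k(z_2)}.$$
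For the normalized Lebesgue measure $m$ this is a geometric sum, which becomes the sine kernel after rescaling near a point $\zeta\in\mathbb T$. Universality means that the same limit appears for general measures.

Lubinsky [10], Findley [9] and Totik [17] proved universality under regularity and local Szegő conditions, building on Máté, Nevai and Totik [11]. Eichinger, Lukić and Simanek [7] removed these conditions. They need only a positive finite nontangential limit at $\zeta$ of the Poisson integral
$$\mathcal P(\mu,z)=\int_{\mathbb T}P_z\,d\mu,\qquad P_z(\xi)=\frac{1-|z|^2}{|1-\bar\xi z|^2}.$$
Eichinger, Lukić and Woracek [8] then found necessary and sufficient conditions. These arguments rest on compactness and give no rate.

A rate is known in the Szegő class $\mathrm{Sz}(\mathbb T)$ of measures $\mu=w\,dm+\mu_{\mathbf s}$ with $\log w\in L^1(m)$. Consider the entropy function
$$\mathcal K_\mu(z)=\log\mathcal P(\mu,z)-\int_{\mathbb T}P_z\log w\,dm .$$
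Let $A\ge1$, $n\ge10A$, and $d=\max_j|z_j-\zeta|\le A/n$. Bessonov [3, Theorem 1] proved that if $\mathcal K_\mu(\rho\zeta)\le\varepsilon(A)$ for $\rho\in[1-A/n,1)$, then
$$\left|\frac{k_{\mu,n}(z_1,z_2)}{k_{\mu,n}(\zeta,\zeta)}-\frac{k_{m,n}(z_1,z_2)}{n}\right|\le Ce^{4A}\sup_{\rho\in[1-d,1)}\sqrt{\mathcal K_\mu(\rho\zeta)}.\tag{1.1}$$
He left the sharpness of (1.1) as an open problem. Related estimates for Dirac operators, under integrability assumptions on the potential, are due to Mnatsakanyan [13] and Poltoratski [14]. Alexis, Mnatsakanyan and Thiele [1] obtained a bound by an $L^1$ oscillation for the complex measures of the $SU(2)$ theory, where the polynomials are bounded a priori. For positive measures outside the Szegő class, Bessonov and Nicolau [5, Section 1.3] note that no rate is available.

We give a rate for all measures. For $c>0$ and $N>0$, put $\lambda=e^{-1/N}\zeta$, $r=e^{-1/(10N)}$, and
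$$\Delta_\mu(\zeta,c,N)=\int_{\mathbb T}\left|\frac{\mathcal P(\mu,r\xi)}{c}-1\right|P_\lambda(\xi)\,dm(\xi).$$
One should think of $c$ as the density of $\mu$ at $\zeta$. By the semigroup property of the Poisson kernel,
$$\Delta_\mu(\zeta,c,N)\le\int_{\mathbb T}P_{r\lambda}\,d\,|c^{-1}\mu-m|.\tag{1.2}$$
In Theorems 1–3, $\varepsilon_0$ and $C$ are positive absolute constants.

**Theorem 1.** *Let $\zeta\in\mathbb T$, $n\ge1$, $c>0$. Set $N=c\,k_{\mu,n}(\zeta,\zeta)$ and $\Delta=\Delta_\mu(\zeta,c,N)$. If $1\le A\le N$ and $A^2\Delta\le\varepsilon_0$, then for all complex $|u|,|v|\le A$, with $\omega=u-\bar v$,*
$$\left|e^{-\frac{i(n-1)\omega}{2N}}\,\frac{k_{\mu,n}(\zeta e^{iu/N},\zeta e^{iv/N})}{k_{\mu,n}(\zeta,\zeta)}-\frac{\sin(\omega/2)}{N\sin(\omega/2N)}\right|\le CA^2e^{(|\operatorname{Im}u|+|\operatorname{Im}v|)/2}\,\Delta.\tag{1.3}$$

The scale $N$ is that of [7]. If $\mathcal P(\mu,\cdot)$ has nontangential limit $c\in(0,\infty)$ at $\zeta$, then $N\to\infty$ and $\Delta\to0$ as $n\to\infty$ (Section 5). Thus Theorem 1 gives a rate at every point covered by [7], even when $\mu$ is purely singular.

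In the Szegő class one can use the scale $n$. The entropy then enters to the first power.

**Theorem 2.** *Let $\mu\in\mathrm{Sz}(\mathbb T)$, $\zeta\in\mathbb T$, $c>0$, $A\ge1$, $n\ge2A$. Set $\Delta=\Delta_\mu(\zeta,c,n)$ and $\mathcal K=\mathcal K_\mu(e^{-1/n}\zeta)$. If $A^2(\Delta+\mathcal K)\le\varepsilon_0$, then $|c\,k_{\mu,n}(\zeta,\zeta)/n-1|\le C(\Delta+\mathcal K)$, and for $|z_{1,2}-\zeta|\le A/n$,*
$$\left|\frac{k_{\mu,n}(z_1,z_2)}{k_{\mu,n}(\zeta,\zeta)}-\frac{k_{m,n}(z_1,z_2)}{n}\right|\le CA^2e^{2A}(\Delta+\mathcal K).\tag{1.4}$$
*Moreover, $\Delta\le2\sqrt{\mathcal K}$ for $c=\mathcal P(\mu,e^{-11/(10n)}\zeta)$.*

Theorem 2 implies (1.1), as we check in Section 3. Its first assertion is a rate in the Máté–Nevai–Totik theorem; an earlier one is given in [2].

To state the version on the real line, put $d\Pi(x)=dx/(\pi(1+x^2))$.

**Theorem 3.** *Let $\sigma$ be a probability measure on $\mathbb R$ with finite moments and infinite support. Let $p_k$ be its orthonormal polynomials, $K_n(z_1,z_2)=\sum_{k<n}p_k(z_1)\overline{p_k(z_2)}$, and $M(z)=\int(x-z)^{-1}d\sigma(x)$. For $x_0\in\mathbb R$ and $c>0$, set*
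$$N=2cK_n(x_0,x_0),\qquad\Delta=\int_{\mathbb R}\left|\frac1c\operatorname{Im}M\Bigl(x_0+\frac{x+i/10}{N}\Bigr)-1\right|d\Pi(x).$$
*If $A\ge1$ and $A^2\Delta\le\varepsilon_0$, then for $|u|,|v|\le A$ and $\omega=u-\bar v$,*
$$\left|\frac{K_n(x_0+u/N,\,x_0+v/N)}{K_n(x_0,x_0)}-\frac{\sin(\omega/2)}{\omega/2}\right|\le CA^2e^{(|\operatorname{Im}u|+|\operatorname{Im}v|)/2}\,\Delta.$$

Returning to the circle, let $R_s(n)$ equal $n^{-s}$ for $0<s<1$, $n^{-1}\log n$ for $s=1$, and $n^{-1}$ for $s>1$.

**Corollary.** *Suppose that near $\zeta$ we have $\mu=w\,dm$ and $w(\xi)=c+O(|\xi-\zeta|^s)$, where $c,s>0$. For fixed $A$, the left side of (1.3) is $O(R_s(n))$, whatever $\mu$ is elsewhere. If $\mu\in\mathrm{Sz}(\mathbb T)$, the left side of (1.4) is also $O(R_s(n))$.*

When $|w(\xi)-c|$ is comparable to $|\xi-\zeta|^s$ with $s>1/2$, estimate (1.1) gives only $n^{-1/2}$ [3, Theorem 2]. For smooth weights the order $1/n$ cannot be improved [3, Section 4]. The next theorem shows that the rates for $s\le1$ are exact too.

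**Theorem 4.** *Let $\mu=c_se^{|\theta|^s}dm(e^{i\theta})$, $|\theta|\le\pi$, where $c_s$ is the normalizing constant. Put $x_n=1-1/n$ and*
$$D_n=\frac{k_{m,n}(x_n,x_n)}{n}-\frac{k_{\mu,n}(x_n,x_n)}{k_{\mu,n}(1,1)}.$$
*For $0<s\le1$ we have $D_n/R_s(n)\to C_s>0$, where $C_1=2/(\pi e^2)$ and*
$$C_s=\frac{1-e^{-2}}{\pi}\,\Gamma(1+s)\sin\frac{\pi s}{2}\int_0^1\left(1-t-\frac{\sinh(1-t)}{\sinh1}\right)\frac{dt}{t^{1+s}},\qquad s<1.$$
*For $s<1$ there is also $y>0$ such that the left side of (1.3), with $\zeta=1$, $c=c_s$, $u=v=iy$, is at least a positive multiple of $n^{-s}$ for large $n$.*

For $s<1/2$ these measures satisfy $\sqrt{\mathcal K_\mu(x_n)}=O(n^{-s})$. Theorem 4 therefore proves the lower bound that was observed numerically in [3, Section 5].

As in [7], we pass to a canonical system. In place of the compactness argument, we prove a linear stability estimate for its inverse spectral problem (Proposition 2.5). It starts from a comparison of the boundary values of the Weyl functions to the left and to the right of a point, an idea familiar from Breimesser–Pearson [6] and Remling [15]. We also move a contour by means of a nonanalytic extension, in the spirit of McLaughlin–Miller [12].

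We write $X\lesssim Y$ for $X\le CY$. In Sections 2–4 these constants are absolute.

## 2. Proof of Theorem 1

Put $\eta=1/10$, and let $\|\cdot\|_p$ be the norm of $L^p(\Pi)$. For a function $g$ on the upper half-plane $\mathbb C_+$, let $g^\uparrow(z)=g(z+i\eta)$. If $g\in H^\infty(\mathbb C_+)$, the Poisson and Cauchy formulas give $\int g\,d\Pi=g(i)$, $\|g^\uparrow\|_2\le2\|g\|_2$, and
$$\int\bar g\,\psi_0\,d\Pi=\overline{g(2i)-g(i)},\qquad\psi_0(z)=\frac{z-i}{2(z+2i)}.\tag{2.1}$$

Let $h$ be a measurable function on $[0,T]$ with $|h|\le1$, and put $G(t)=\int_0^th$. Consider the system
$$\partial_tW_t(z)=-izH_tW_t(z),\quad W_0=I,\qquad H_t=\begin{pmatrix}1&h(t)\\-\overline{h(t)}&-1\end{pmatrix}.\tag{2.2}$$
Let $J=\operatorname{diag}(1,-1)$ and $a^\#(z)=\overline{a(\bar z)}$. The symmetry of (2.2) shows that
$$W_t=\begin{pmatrix}a_t&b_t\\b_t^\#&a_t^\#\end{pmatrix},\qquad\det W_t=1.$$
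We have $JH_t\ge0$, and vector solutions satisfy
$$\partial_t\bigl(Y_t(v)^*JY_t(u)\bigr)=-i(u-\bar v)\,Y_t(v)^*JH_tY_t(u).\tag{2.3}$$

Let $\operatorname{Im}z\ge0$. By (2.3), $Y_t(z)^*JY_t(z)$ is nondecreasing in $t$, so $|a_t|^2-|b_t^\#|^2\ge1$. Similarly, the row $Z_s=(Z_{s,1},Z_{s,2})=(1,0)W_tW_s^{-1}$ satisfies
$$\partial_s(Z_sJZ_s^*)=-2\operatorname{Im}z\cdot Z_sH_sJZ_s^*\le0.$$
Hence $|Z_{s,1}|^2-|Z_{s,2}|^2\ge1$ for $s\le t$. Note that $Z_0=(a_t,b_t)$. It follows that
$$q_t=b_t^\#/a_t,\qquad\beta_t=b_t/a_t,\qquad p_{s,t}=-Z_{s,2}/Z_{s,1}$$
are analytic and of modulus less than $1$ in the closed upper half-plane. The function
$$\Theta_t=a_t^\#/a_t=a_t^{-2}+\beta_tq_t$$
is bounded there and unimodular on $\mathbb R$. So it is inner, and it is analytic across $\mathbb R$.

Call an analytic function $f$ on $\mathbb C_+$ *admissible* if $Y_t=(Y_{t,1},Y_{t,2})^\top=W_t(f,1)^\top$ satisfies $Y_T^*JY_T\le0$ in $\mathbb C_+$. By monotonicity the same holds for every $t\le T$. Thus $f_t=Y_{t,1}/Y_{t,2}$ is analytic, $|f_t|\le1$, and $f_0=f$.

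**Lemma 2.1.** *Let $f$ be admissible and $g_t=f\,(1-q_tf_t)$. Then $a_tY_{t,2}(1-q_tf_t)=1$, and*
$$g_t\overline{\Theta_t}=f_t-\overline{q_t}\quad\text{a.e. on }\mathbb R.\tag{2.4}$$

*Proof.* We drop the index $t$ except in $f_t$. Since $\det W=1$, we have $aY_2-b^\#Y_1=1$ and $a^\#Y_1-bY_2=f$. These identities read
$$aY_2(1-qf_t)=1,\qquad aY_2(\Theta f_t-\beta)=f.$$
Therefore $g=\Theta f_t-\beta$. On $\mathbb R$ we have $\beta\bar\Theta=b/\bar a=\bar q$. ∎

In Lemmas 2.2–2.4 and Proposition 2.5 we assume $T\le1$.

**Lemma 2.2.** *We have $|q_t(i)|\le1/2$ and*
$$|q_t(i)|+|G(t)|\lesssim\kappa(t):=\sup_{s\le t}|q_s(2i)-q_s(i)|.$$

*Proof.* By (2.2),
$$q_t(z)=iz\int_0^t\bigl(\bar h+2q_s(z)+hq_s(z)^2\bigr)\,ds.\tag{2.5}$$
Thus $\rho(t)=|q_t(i)|$ satisfies $\rho'\le(1-\rho)^2$ a.e., which gives $\rho(t)\le t/(1+t)\le1/2$.

Subtract twice (2.5) at $z=i$ from (2.5) at $z=2i$. The terms with $\bar h$ cancel, and we get $|q_t(2i)-2q_t(i)|\le8\kappa(t)$. Hence $|q_t(i)|\le9\kappa(t)$. Now (2.5) at $z=i$ gives $|G(t)|\le36\kappa(t)$. ∎

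Put $E(t)=\sup_{s\le t}\|q_s\|_2$. The next lemma shows that the large values of $|\Theta_t'|$ are controlled quadratically by $E$.

**Lemma 2.3.** *We have $\displaystyle\int(|\Theta_t'|-4)_+\,d\Pi\lesssim E(t)\int_0^tE(s)\,ds$.*

*Proof.* On $\mathbb R$ we have $|\Theta_t'|=2\operatorname{Re}(ia_t'/a_t)$. Variation of constants gives $\partial_zW_t=-i\int_0^tW_tW_s^{-1}H_sW_s\,ds$. Take the upper left entry and use $a_t=Z_s(a_s,b_s^\#)^\top$. With $p=p_{s,t}$ and $q=q_s$, we obtain
$$\frac{ia_t'}{a_t}=\int_0^t\frac{1+pq+hq+\bar hp}{1-pq}\,ds.$$
The real part of the integrand equals
$$\frac{1-|pq|^2+\operatorname{Re}\bigl[h\bigl(q(1-|p|^2)+\bar p(1-|q|^2)\bigr)\bigr]}{|1-pq|^2}.$$
The expression in square brackets has modulus at most $(|p|+|q|)(1-|pq|)\le1-|pq|^2$. Consequently,
$$|\Theta_t'|\le4t+4\int_0^t\nu_s\,ds,\qquad\nu_s=\operatorname{Re}\frac{1+pq}{1-pq}-1.\tag{2.6}$$

The function $\nu_s+1$ is positive and harmonic in $\mathbb C_+$, and $|p(i)q(i)|\le1/2$ by Lemma 2.2. Hence
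$$\int\nu_s\,d\Pi\le\nu_s(i)\le4|p(i)q(i)|\le4\|pq\|_1.$$
Since also $\nu_s\ge-2|pq|$, we get $\int(\nu_s)_+\,d\Pi\le6\|p\|_2\|q\|_2$.

Finally, $Z_s=(a_t,b_t)W_s^{-1}$ shows that on $\mathbb R$
$$|p|=\left|\frac{\beta_s-\beta_t}{1-\overline{\beta_s}\beta_t}\right|\le|\beta_s|+|\beta_t|=|q_s|+|q_t|.$$
So $\|p\|_2\le2E(t)$, and the lemma follows from (2.6). ∎

**Lemma 2.4.** *Let $\Psi$ be bounded and analytic in the strip $0<\operatorname{Im}z<2\eta$. Then*
$$\left|\int\Psi\,\overline{\Theta_t}\,d\Pi\right|\lesssim\|\Psi^\uparrow\|_1+\sup|\Psi|\cdot E(t)\int_0^tE(s)\,ds.$$

*Proof.* Let $t>0$, $\Theta=\Theta_t$, and $z=x+iy\in\mathbb C_+$. Julia's inequality at the boundary point $x$ states that
$$\frac{|\Theta(x)-\Theta(z)|^2}{1-|\Theta(z)|^2}\le\frac y2\,|\Theta'(x)|.$$
Together with the Schwarz–Pick lemma, it gives
$$|\Theta'(z)|\le\frac{1-|\Theta(z)|}{y}\le|\Theta'(x)|.\tag{2.7}$$

Fix a smooth function $\chi$ on $\mathbb C$ with $\chi(\tau)=1/\tau$ for $|\tau|\ge1/5$. Put $\Xi=\chi\circ\Theta$. This function is bounded and equals $\bar\Theta$ on $\mathbb R$.

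Let $B=\{x\in\mathbb R:|\Theta'(x)|>8\}$ and $0<y\le\eta$. If $x\notin B$, then $|\Theta(z)|\ge1/5$ by (2.7), so $\bar\partial\Xi(z)=0$. If $x\in B$, then
$$|\bar\partial\Xi(z)|\lesssim|\Theta'(x)|\le2(|\Theta'(x)|-4).$$

Apply Green's formula to $\Psi\Xi/(\pi(1+z^2))$ on $[-R,R]\times[\epsilon,\eta]$, and let $R\to\infty$, $\epsilon\to0$. In this strip $|1+z^2|$ is comparable to $1+x^2$. The vertical sides contribute nothing in the limit, and the upper side contributes $O(\|\Psi^\uparrow\|_1)$. The area integral is at most a constant times $\sup|\Psi|\int(|\Theta'|-4)_+\,d\Pi$. It remains to use Lemma 2.3. ∎

**Proposition 2.5.** *Let $f$ be admissible and $f(i+i\eta)=0$. Put $U=\operatorname{Re}\frac{1+f}{1-f}$ and $\delta=\|U^\uparrow-1\|_1$. Then*
$$|f(i)|+|q_t(i)|+|G(t)|\lesssim\delta,\qquad0\le t\le T.$$

*Proof.* We have $(U-1)|1-f|^2=2\operatorname{Re}f-2|f|^2$ and $\int\operatorname{Re}f^\uparrow d\Pi=0$. Integrating this identity along $\mathbb R+i\eta$ gives the first inequality below, and then the second:
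$$\|f^\uparrow\|_2^2\le2\delta,\qquad\|\operatorname{Re}f^\uparrow\|_1\le4\delta.\tag{2.8}$$
Since $f^\uparrow(i)=0$, the Schwarz integral formula for $f^\uparrow$ yields
$$|f(i)|+|f(i+2i\eta)|+|f(2i+2i\eta)|\lesssim\delta.\tag{2.9}$$

We first show that $E(T)\lesssim\sqrt\delta$. Let $\psi_t=q_t-q_t(i)$. Since $\psi_t(i)=0$, identity (2.4) gives
$$\|\psi_t\|_2^2=\int\overline{q_t}\,\psi_t\,d\Pi=-\int g_t\psi_t\overline{\Theta_t}\,d\Pi.$$
Apply Lemma 2.4 to $\Psi=g_t\psi_t$. We have $|\Psi|\le4$, $|g_t|\le2|f|$, and $\|\psi_t^\uparrow\|_2\le2E(t)$. Therefore
$$\|\psi_t\|_2^2\lesssim E(t)\Bigl(\sqrt\delta+\int_0^tE(s)\,ds\Bigr).$$
The right side is nondecreasing in $t$. By (2.1) and Lemma 2.2, $|q_t(i)|\lesssim\sup_{s\le t}\|\psi_s\|_2$, so $E(t)\lesssim\sup_{s\le t}\|\psi_s\|_2$. It follows that
$$E(t)\lesssim\sqrt\delta+\int_0^tE(s)\,ds.$$
Gronwall's lemma gives $E(T)\lesssim\sqrt\delta$.

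We now improve $\sqrt\delta$ to $\delta$ for the differences in Lemma 2.2. The function $\tilde f(z)=\overline{f(\bar z+2i\eta)}$ is analytic for $\operatorname{Im}z<2\eta$ and equals $\bar f$ on $\mathbb R+i\eta$. Put $\Psi=(g_t+\tilde f)\psi_0$. By (2.4), (2.1) and (2.9),
$$\begin{aligned}\int\Psi\,\overline{\Theta_t}\,d\Pi&=\int(f_t-\overline{q_t})\,\psi_0\,d\Pi+\int\overline{f(x+2i\eta)\Theta_t(x)}\,\psi_0(x)\,d\Pi(x)\\&=-\overline{q_t(2i)-q_t(i)}+O(\delta).\end{aligned}$$
On $\mathbb R+i\eta$ we have $g_t+\tilde f=2\operatorname{Re}f-fq_tf_t$. Hence, by (2.8),
$$\|\Psi^\uparrow\|_1\lesssim\|\operatorname{Re}f^\uparrow\|_1+\|f^\uparrow\|_2\|q_t^\uparrow\|_2\lesssim\delta.$$
Lemma 2.4 gives $|q_t(2i)-q_t(i)|\lesssim\delta+E(T)^2\lesssim\delta$ for all $t\le T$. Lemma 2.2 finishes the proof. ∎

Next we pass from $G$ to kernels. Put $e_\pm=(\pm1,1)^\top$, $X_t=W_te_+$, and
$$L_t(u,v)=\frac{X_t(v)^*JX_t(u)}{-2i(u-\bar v)}=\frac12\int_0^tX_s(v)^*JH_sX_s(u)\,ds.$$
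The second equality follows from (2.3). In particular, $L_t(0,0)=t+\operatorname{Re}G(t)$, and this is a nondecreasing function of $t$.

**Lemma 2.6.** *Let $A\ge1$ and $A^2\epsilon\le\varepsilon_1$, where $\varepsilon_1$ is a small absolute constant. Suppose that $|t-\frac12|\le\epsilon$ and $|G|\le\epsilon$ on $[0,t]$. Then for $|u|,|v|\le A$ and $\omega=u-\bar v$,*
$$\left|\frac{L_t(u,v)}{L_t(0,0)}-\frac{\sin(\omega/2)}{\omega/2}\right|\lesssim A^2e^{(|\operatorname{Im}u|+|\operatorname{Im}v|)/2}\,\epsilon.$$

*Proof.* Let $W^0_\tau=e^{-iz\tau J}$ and $\mathcal G_\tau=\int_0^\tau(H_s-J)\,ds$, so that $\|\mathcal G_\tau\|=|G(\tau)|$. Duhamel's formula and an integration by parts give
$$W_\tau-W_\tau^0=-iz\,\mathcal G_\tau W_\tau-z^2\int_0^\tau W^0_{\tau-s}(J\mathcal G_s-\mathcal G_sH_s)W_s\,ds.$$
Let $|z|\le A+1$ and $\Lambda=\sup_{\tau\le t}e^{-\tau|\operatorname{Im}z|}\|W_\tau\|$. Then for $\tau\le t$,
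$$e^{-\tau|\operatorname{Im}z|}\|W_\tau-W_\tau^0\|\le14A^2\epsilon\Lambda.$$
For small $\varepsilon_1$ this forces $\Lambda\le2$.

If $W$ is replaced by $W^0$, then $L_t$ becomes $\sin(t\omega)/\omega$. So for $|\omega|\ge1$ and $|u|,|v|\le A+1$,
$$\left|L_t(u,v)-\frac{\sin t\omega}{\omega}\right|\lesssim A^2\epsilon\,e^{t(|\operatorname{Im}u|+|\operatorname{Im}v|)}.$$
For $|\omega|<1$ and $|v|\le A$, the same bound follows from the maximum principle in the disk $|u-\bar v|\le1$. Since $A\epsilon\le1$, we may replace $t$ by $1/2$ in this estimate at the cost of a constant factor. It remains to divide by $L_t(0,0)=\frac12+O(\epsilon)$. ∎

The last lemma is a form of the gauge transformation used in [7]. Recall that $SU(1,1)$ consists of the matrices $Q$ with $Q^*JQ=J$ and $\det Q=1$.

**Lemma 2.7.** *Let $J_0$ be $J$ or $J_1=\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$. Let $U_k\in SU(1,1)$, and put*
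$$\mathcal T_k(\theta)=U_{k-1}e^{-i\theta J_0/2}\cdots U_0e^{-i\theta J_0/2}.$$
*Let $\Phi$ be analytic in $\mathbb C_+$ with $\operatorname{Re}\Phi>0$, and assume that $Y=\mathcal T_n(\Phi e_++e_-)$ satisfies $Y^*JY\le0$ in $\mathbb C_+$. For $N>0$ write $\Phi((i+i\eta)/N)=c_0+id_0$, and define $f$ by*
$$\frac{1+f(z)}{1-f(z)}=\frac{\Phi(z/N)-id_0}{c_0}.$$
*Then there is a system (2.2) on an interval $[0,t_n]$ for which $f$ is admissible and*
$$c_0\,\bigl(\mathcal T_n(v/N)e_+\bigr)^*J\,\mathcal T_n(u/N)e_+=-2i(u-\bar v)L_{t_n}(u,v).\tag{2.10}$$
*If $J_0=J$, then $t_n\ge n/(2N)$, and $e^{inz/(2N)}a_t(z)$ is bounded in $\mathbb C_+$ for each $t\le t_n$.*

*Proof.* Define $V$ by
$$Ve_+=c_0^{-1/2}e_+,\qquad Ve_-=c_0^{1/2}e_--id_0c_0^{-1/2}e_+.$$
A direct check shows that $V\in SU(1,1)$ and that $V(\Phi(z/N)e_++e_-)$ is a multiple of $(f(z),1)^\top$. Put $Q_k=\mathcal T_k(0)V^{-1}$ and
$$\mathcal M_s(z)=Q_k^{-1}e^{-i(s-k)zJ_0/(2N)}\,\mathcal T_k(z/N)V^{-1},\qquad k\le s\le k+1.$$
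This function is continuous in $s\in[0,n]$, and $\mathcal M_0=I$. On $(k,k+1)$ it satisfies
$$\partial_s\mathcal M_s=-\frac{iz}{2N}\,Q_k^{-1}J_0Q_k\,\mathcal M_s.$$
The matrix $Q_k^{-1}J_0Q_k$ has trace zero, and $JQ_k^{-1}J_0Q_k=Q_k^*JJ_0Q_k$ is nonnegative and nonzero. Hence $Q_k^{-1}J_0Q_k=\gamma_kH$, where $\gamma_k>0$ and $H$ has the form in (2.2) with $|h|\le1$.

The change of variable $dt=\gamma_k\,ds/(2N)$ turns $\mathcal M_s$ into a solution of (2.2), with
$$W_{t_n}(z)=Q_n^{-1}\mathcal T_n(z/N)V^{-1}.$$
This gives admissibility and (2.10). If $J_0=J$, taking determinants gives $\gamma_k^2(1-|h|^2)=1$, so $\gamma_k\ge1$. In this case the last assertion follows from the product formula for $\mathcal M_s$. ∎

**Proof of Theorem 1.** After a rotation, $\zeta=1$. We use three standard facts from [16]. The first is the Szegő recurrence for $\phi_k$ and the reflected polynomials $\phi_k^*$, with coefficients $|\alpha_k|<1$:
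$$\binom{\phi_{k+1}^*}{\phi_{k+1}}=U_k\binom{\phi_k^*}{z\phi_k},\qquad U_k=\frac1{\sqrt{1-|\alpha_k|^2}}\begin{pmatrix}1&-\alpha_k\\-\overline{\alpha_k}&1\end{pmatrix}.$$
The second is the Christoffel–Darboux formula
$$(1-z_1\bar z_2)\,k_{\mu,n}(z_1,z_2)=\phi_n^*(z_1)\overline{\phi_n^*(z_2)}-\phi_n(z_1)\overline{\phi_n(z_2)}.$$
The third is Geronimus' theorem: the functions $S_k$ defined by
$$F(z)=\int\frac{\xi+z}{\xi-z}\,d\mu(\xi)=\frac{1+zS_0}{1-zS_0},\qquad zS_{k+1}=\frac{S_k-\alpha_k}{1-\overline{\alpha_k}S_k}$$
are analytic and bounded by $1$ in the unit disk.

Take $J_0=J$, $z=e^{i\theta}$, and $\Phi(\theta)=F(e^{i\theta})$. Then $\mathcal T_n(\theta)e_+=e^{-in\theta/2}(\phi_n^*,\phi_n)^\top$, and $\mathcal T_n(\Phi e_++e_-)$ is a multiple of $(zS_n,1)^\top$. So Lemma 2.7 applies for every $N>0$, and (2.10) becomes
$$c_0\,e^{-\frac{i(n-1)\omega}{2N}}\,k_{\mu,n}(e^{iu/N},e^{iv/N})=\frac{\omega}{\sin(\omega/2N)}\,L_{t_n}(u,v).\tag{2.11}$$

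The image of $\Pi$ under $x\mapsto e^{ix/N}$ is $P_\lambda\,dm$. Therefore
$$\Delta=\int\Bigl|c^{-1}\operatorname{Re}\Phi\Bigl(\frac{x+i\eta}{N}\Bigr)-1\Bigr|\,d\Pi(x).$$
By the Poisson formula, $|c_0/c-1|\le\Delta$. Hence $\delta\le4\Delta$ in Proposition 2.5 when $\Delta\le1/2$. With $T=\min(1,t_n)$ we obtain
$$|f(i)|+|q_t(i)|+|G(t)|\lesssim\Delta,\qquad t\le T.\tag{2.12}$$

So far $N$ was arbitrary. Now let $N=c\,k_{\mu,n}(1,1)$. By (2.11), $L_{t_n}(0,0)=c_0/(2c)$, and so
$$T+\operatorname{Re}G(T)=L_T(0,0)\le L_{t_n}(0,0)=\tfrac12+O(\Delta).$$
For small $\varepsilon_0$ this gives $T<1$. Thus $T=t_n$ and $t_n=\frac12+O(\Delta)$.

Divide (2.11) by its value at $u=v=0$ and apply Lemma 2.6. The factor $\omega/(2N\sin(\omega/2N))$ is bounded because $|\omega|\le2N$. This proves (1.3). ∎

## 3. Proof of Theorem 2

Let $\zeta=1$. We use the construction of the preceding proof with $N=n$, so (2.11) and (2.12) hold and $t_n\ge1/2$. We claim that
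$$T\le\tfrac12+\tfrac12\mathcal K+O(\Delta).\tag{3.1}$$

By (2.2), $\partial_t\log|a_t(i)|=1+\operatorname{Re}(hq_t(i))$. Hence $\log|a_T(i)|=T+O(\Delta)$. Since $e^{iz/2}a_T$ is bounded in $\mathbb C_+$,
$$\log|a_T(i)|\le\frac12+\int\log|a_T|\,d\Pi.$$
On $\mathbb R$ we have $|Y_{T,2}|^2\ge-Y_T^*JY_T=1-|f|^2$. So Lemma 2.1 gives
$$2\log|a_T|\le-\log(1-|f|^2)-2\log|1-q_Tf_T|.$$
The function $1-q_Tf_T$ has positive real part and is therefore outer. Thus
$$\int\log|1-q_Tf_T|\,d\Pi=\log|1-q_T(i)f_T(i)|=O(\Delta).$$
With $\tilde\Phi=\frac{1+f}{1-f}$ we have $1-|f|^2=4\operatorname{Re}\tilde\Phi/|1+\tilde\Phi|^2$. Here $1+\tilde\Phi$ is outer, and $\operatorname{Re}\tilde\Phi(x)=w(e^{ix/n})/c_0$ a.e. As in [4], it follows that
$$-\int\log(1-|f|^2)\,d\Pi=\mathcal K-\log(1-|f(i)|^2)=\mathcal K+O(\Delta).$$
These estimates prove (3.1).

For small $\varepsilon_0$ we conclude that $T=t_n=\frac12+O(\Delta+\mathcal K)$. By (2.11),
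$$c_0\,k_{\mu,n}(1,1)/n=2L_{t_n}(0,0)=1+O(\Delta+\mathcal K).$$
Since $|c_0/c-1|\le\Delta$, the first assertion follows.

Write $z_1=e^{iu/n}$ and $z_2=e^{iv/n}$ with $|u|,|v|\le2A\le n$. Lemma 2.6 and (2.11) give (1.3) with $N=n$ and with $\Delta+\mathcal K$ in place of $\Delta$. Multiply it by $e^{i(n-1)\omega/(2n)}$, whose modulus is at most $e^{1-(\operatorname{Im}u+\operatorname{Im}v)/2}$. We have
$$e^{(|\operatorname{Im}u|-\operatorname{Im}u)/2}=\max(1,|z_1|^n)\le e^A,$$
and similarly for $v$. This yields (1.4).

For the last assertion, note that minimization in $c$ gives
$$\mathcal K_\mu(z)=\min_{c>0}\left[\int P_z\Bigl(\frac wc-1-\log\frac wc\Bigr)dm+\frac1c\int P_z\,d\mu_{\mathbf s}\right].\tag{3.2}$$
Both integrands are nonnegative. Harnack's inequality for the Poisson kernel therefore implies
$$\mathcal K_\mu(e^{-y_1}\zeta)\le\max(y_1/y_2,\,y_2/y_1)\,\mathcal K_\mu(e^{-y_2}\zeta),\qquad y_1,y_2>0.\tag{3.3}$$
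Let $z=e^{-11/(10n)}\zeta$ and $c=\mathcal P(\mu,z)$. The relative entropy of the probability measure $P_z\,dm$ with respect to $c^{-1}P_z\,d\mu$ is $\mathcal K_\mu(z)$. By Pinsker's inequality, the total variation of their difference is at most $\sqrt{2\mathcal K_\mu(z)}$. Now (1.2) and (3.3) give $\Delta\le2\sqrt{\mathcal K}$. ∎

**Remark.** Under the hypotheses of (1.1), with $\varepsilon(A)$ a small multiple of $A^{-4}$, Theorem 2 gives the bound $CA^2e^{2A}\sqrt{\mathcal K}$. If $d\ge1/n$, then $e^{-1/n}\in[1-d,1)$, and (1.1) follows. Suppose $0<d<1/n$. The difference in (1.4) is analytic in $(z_1,\bar z_2)$ and vanishes at $z_1=z_2=\zeta$. The case $A=1$, the Schwarz lemma and (3.3) bound it by a constant times $nd\sqrt{\mathcal K}\le\sqrt{\mathcal K_\mu(e^{-d}\zeta)}$. So (1.1) follows in this case too.

## 4. Proof of Theorem 3

Assume $x_0=0$. The three-term recurrence for $p_k$, with Jacobi parameters $\mathsf a_k>0$ and $\mathsf b_k\in\mathbb R$, can be written as
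$$\binom{y_{k+1}}{\mathsf a_{k+1}y_k}=\begin{pmatrix}-\mathsf b_{k+1}/\mathsf a_{k+1}&-1/\mathsf a_{k+1}\\\mathsf a_{k+1}&0\end{pmatrix}\begin{pmatrix}1&0\\-\theta&1\end{pmatrix}\binom{y_k}{\mathsf a_ky_{k-1}}.$$
Conjugation by $\mathcal C=\left(\begin{smallmatrix}1&i\\1&-i\end{smallmatrix}\right)$ turns the first matrix into some $U_k\in SU(1,1)$ and the second into $e^{-i\theta J_1/2}$.

The solution $y_k=p_k(\theta)$ has initial vector $(1,0)^\top$, which $\mathcal C$ sends to $e_+$. The solution $y_k=\int p_k(x)(x-\theta)^{-1}d\sigma(x)$ has initial vector $(M(\theta),-1)^\top$. Its image under $\mathcal C$ is $i(\Phi e_++e_-)$, where $\Phi=-iM$. For $Y=\mathcal T_n(\Phi e_++e_-)$, summing the increments of $Y^*JY$ over the $n$ steps gives
$$Y^*JY=-4\operatorname{Im}M(\theta)+4\operatorname{Im}\theta\sum_{k<n}|y_k|^2.$$
This is nonpositive by Bessel's inequality, since $\int|x-\theta|^{-2}d\sigma=\operatorname{Im}M(\theta)/\operatorname{Im}\theta$.

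Thus Lemma 2.7 applies. By the Christoffel–Darboux formula on the line, (2.10) reads
$$c_0K_n(u/N,v/N)=N\,L_{t_n}(u,v).$$
In particular, $L_{t_n}(0,0)=c_0/(2c)$. Exactly as in the proof of Theorem 1, we get (2.12) and then $T=t_n=\frac12+O(\Delta)$. Lemma 2.6 completes the proof. ∎

## 5. Example: nontangential limits and Hölder weights

From now on, constants may depend on the measure and on the fixed parameters.

Suppose that $\mathcal P(\mu,\cdot)$ has nontangential limit $c\in(0,\infty)$ at $\zeta$. Test the extremal property of the reproducing kernel on the polynomial $k_{m,n}(\cdot,\zeta)$, whose squared modulus on $\mathbb T$ is at most a constant times $nP_{e^{-1/n}\zeta}$. This gives
$$k_{\mu,n}(\zeta,\zeta)\gtrsim\frac{n}{\mathcal P(\mu,e^{-1/n}\zeta)}\gtrsim n.\tag{5.1}$$
As $N\to\infty$, the positive functions $x\mapsto c^{-1}\mathcal P(\mu,\zeta e^{i(x+i\eta)/N})$ tend to $1$ pointwise. Their $\Pi$-integrals $c^{-1}\mathcal P(\mu,r\lambda)$ also tend to $1$. By Scheffé's lemma, $\Delta_\mu(\zeta,c,N)\to0$. This proves the claim made after Theorem 1.

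**Proof of the Corollary.** For $N\ge2$, both $P_\lambda(\xi)$ and $P_{r\lambda}(\xi)$ are at most a constant times $N/(1+N^2|\xi-\zeta|^2)$. Integrating $|\xi-\zeta|^s$ against this bound gives $O(R_s(N))$. The complement of a neighbourhood of $\zeta$ contributes $O(1/N)$ to (1.2). Hence $\Delta_\mu(\zeta,c,N)\lesssim R_s(N)$, and the first assertion follows from Theorem 1 and (5.1).

Now let $\mu\in\mathrm{Sz}(\mathbb T)$. Near $\zeta$ we have $w/c-1-\log(w/c)=O(|\xi-\zeta|^{2s})$. So (3.2) gives $\mathcal K_\mu(e^{-1/n}\zeta)\lesssim R_{2s}(n)\lesssim R_s(n)$, and Theorem 2 applies. ∎

## 6. Sharpness of Theorems 1 and 2

**Proof of Theorem 4.** Put $w=e^{|\theta|^s}$ and let $k_{w,n}=c_sk_{\mu,n}$ be the kernel of $w\,dm$. Let $z=z_n\in(0,1]$ satisfy $n(1-z_n)\to y\ge0$, and put $k=k_{m,n}(\cdot,z)$. In this section norms and inner products are those of $L^2(m)$. The number $\|k\|^2$ is comparable to $n$, and $|k(e^{i\theta})|\lesssim n/(1+n|\theta|)$.

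Let $X\ge0$ be the compression of multiplication by $w-1$ to the polynomials of degree less than $n$. Then
$$k_{w,n}(z,z)=\bigl((I+X)^{-1}k,k\bigr),\qquad(I+X)^{-1}=I-X+X(I+X)^{-1}X.$$
We have $\|Xk\|^2\le\|(w-1)k\|^2\lesssim nR_{2s}(n)$ and $w-1=|\theta|^s+O(|\theta|^{2s})$. Hence
$$\frac{k_{w,n}(z,z)}{k_{m,n}(z,z)}=1-\frac1{\|k\|^2}\int|\theta|^s|k|^2\,dm+O(R_{2s}(n)).\tag{6.1}$$
For $0<s\le1$ the remainder is $o(R_s(n))$.

Let $s<1$. Substitute $\theta=x/n$. By dominated convergence, the right side of (6.1) equals $1-(I_y+o(1))n^{-s}$, where
$$I_y=\int_{\mathbb R}|x|^s\varphi_y(x)\,dx,\qquad\varphi_y(x)=\frac{\bigl|\int_0^1e^{(ix-y)t}dt\bigr|^2}{2\pi\int_0^1e^{-2yt}dt}.$$
The cases $y=1$ and $y=0$ give
$$n^sD_n\to\tfrac12(1-e^{-2})(I_1-I_0).$$
By Plancherel's theorem, for $t\ge0$,
$$\int\varphi_0(x)\cos(xt)\,dx=(1-t)_+,\qquad\int\varphi_1(x)\cos(xt)\,dx=\frac{\sinh(1-t)_+}{\sinh1}.$$
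We also have
$$|x|^s=\frac2\pi\,\Gamma(1+s)\sin\frac{\pi s}2\int_0^\infty\frac{1-\cos xt}{t^{1+s}}\,dt.$$
These formulas give the stated value of $C_s$. It is positive because $\sinh$ is strictly convex on $[0,1]$.

Let $s=1$ and $z\in\{1,x_n\}$. For $1/n\le|\theta|\le\pi$,
$$|k(e^{i\theta})|^2=\frac{1+z^{2n}-2z^n\cos n\theta}{\theta^2}\Bigl(1+O\bigl(\theta^2+n^{-1}+(n\theta)^{-2}\bigr)\Bigr).$$
Since $\int_{1/n}^\pi\theta^{-1}\cos n\theta\,d\theta$ is bounded, we obtain
$$\int|\theta|\,|k|^2\,dm=\frac{1+z^{2n}}{\pi}\log n+O(1).$$
By (6.1), $D_n/R_1(n)\to\frac12(1-e^{-2})\cdot\frac2\pi(\coth1-1)=2/(\pi e^2)$.

Finally, consider (1.3) for $s<1$, with $c=c_s$ and $u=v=iy$. Here $N=k_{w,n}(1,1)=n\bigl(1-(I_0+o(1))n^{-s}\bigr)$. The second term on the left of (1.3) tends to $(\sinh y)/y$. By (6.1) with $z=e^{-y/N}$, the ratio of the first term to the second is
$$\frac{\sinh(ny/N)}{\sinh y}\bigl(1-(I_y+o(1))n^{-s}\bigr)=1+\bigl(I_0\,y\coth y-I_y+o(1)\bigr)n^{-s}.$$
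For $y\ge1$ we have $\varphi_y(x)\lesssim y/(x^2+y^2)$, so $I_y\lesssim y^s$, with constants independent of $y$. Since $I_0>0$, the coefficient $I_0\,y\coth y-I_y$ is positive for large $y$. ∎

For $s=0.4$ the formula gives $C_s\approx0.041$. The computation reported in [3, Section 5] corresponds to $n^{0.4}D_n\approx0.040$ at $n=8000$.
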